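\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\D}{D\!\!\!\!/\,}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Dirac eigenvalue and capacity potential]
{A short proof of the capacity potential bound for the first boundary
Dirac eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raulot bounded the first Dirac eigenvalue of the boundary of a spin
asymptotically flat manifold with nonnegative scalar curvature from below, in
terms of the boundary capacity potential. We give a short proof of this
estimate and of its equality case, with no compactification and no singular
metric. The asymptotics of the metric play no role: the proof works on any
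complete spin manifold with nonnegative scalar curvature and compact boundary,
for any positive superharmonic function equal to one on the boundary.
\end{abstract}

\subjclass{53C20, 53C27, 83C40}

\maketitle


\section{Introduction}


Since Witten's proof of the Positive Mass Theorem \cite{Witten}, spinors have
been a basic tool for studying asymptotically flat manifolds $(M^n,g)$,
$n\geq 3$, with nonnegative scalar curvature (the definition is recalled in
Appendix \ref{App}). When $M$ has a compact inner boundary $\Sigma$, the sign
of the mass depends on the geometry of $\Sigma$. Let $\gamma$ be the induced
metric, $\nu$ the unit normal pointing into $M$ and
$H_g={\rm div}_\Sigma\,\nu$ the mean curvature. Herzlich
\cite{Herzlich1,Herzlich2} obtained nonnegativity of the mass when $H_g$ is at
most twice the first Dirac eigenvalue of $(\Sigma,\gamma)$. Hirsch and Miao
\cite{HirschMiao}, extending work of Bray \cite{Bray}, compared $H_g$ instead
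with the normal derivative of the boundary capacity potential, that is, of the
solution of
\begin{equation}\label{Capacity}
\Delta_g\phi=0\ \text{ on }M,\qquad \phi=1\ \text{ on }\Sigma,\qquad
\phi\rightarrow 0\ \text{ at infinity}.
\end{equation}
Raulot showed that these three quantities are related. We write
$\Sigma_1,\dots,\Sigma_N$ for the components of $\Sigma$ and
$\lambda_1(\D^j_\gamma)$ for the least absolute value of a Dirac eigenvalue of
$\Sigma_j$, with its induced metric and spin structure.

\begin{theorem}[{\cite[Theorem 1.3]{Raulot22}}]\label{Main}
Suppose that $(M^n,g)$ is complete, spin and asymptotically flat, with scalar
curvature $R_g\geq 0$ and compact inner boundary $\Sigma$, and that
\begin{equation}\label{PosMC}
\ov{h}:=-2\,\frac{n-1}{n-2}\,\frac{\partial\phi}{\partial\nu}-H_g>0
\quad\text{on }\Sigma.
\end{equation}
Then, for each $j=1,\dots,N$,
\begin{equation}\label{Bound}
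\lambda_1(\D^j_\gamma)\geq\frac12\min_{\Sigma_j}\ov{h}.
\end{equation}
Equality is attained for some $j$ exactly when the metric
$\ov{g}=\phi^{\frac4{n-2}}g$ has a nonzero parallel spinor, $\Sigma$ is
connected and $\ov{h}$ is a positive constant.
\end{theorem}

The function $\ov{h}$ is the mean curvature of $\Sigma$ in $(M,\ov{g})$ for the
normal pointing out of $M$. Thus (\ref{Bound}) has the form of the inequality
of Hijazi, Montiel and Zhang \cite{HMZ1} for compact manifolds, and the
difficulty is that $(M,\ov{g})$ is neither compact nor complete. In
\cite{Raulot22}, a point is added at infinity and $\ov{g}$ is extended across
it as a $W^{1,q}$ metric. This metric is mollified, the resulting negative
scalar curvature is controlled by estimates of Mantoulidis, Miao and Tam
\cite{MMT}, and a boundary value problem is solved for each mollified metric.
The equality case comes from a weak compactness argument across the singular
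point.

None of these steps is needed if one uses the metrics
\begin{equation}\label{Family}
g_t:=\big(t+(1-t)\phi\big)^{\frac4{n-2}}g,\qquad 0\leq t\leq 1.
\end{equation}
They are smooth, have nonnegative scalar curvature and induce $\gamma$ on
$\Sigma$. They are \emph{complete} for $t>0$, and they converge smoothly to
$g_0=\ov{g}$ on compact sets. For a complete metric, a cut-off argument
provides almost harmonic spinors with compact support (Section \ref{Complete}).
Inserting them in the Schr\"odinger-Lichnerowicz formula gives one inequality,
from which both (\ref{Bound}) and its equality case are read off as
$t\rightarrow 0$ (Section \ref{Proof}). Since the structure of the ends is
never used, we in fact prove:

\begin{theorem}\label{General}
Let $(M^n,g)$, $n\geq 3$, be a connected, complete spin manifold with
$R_g\geq 0$ and nonempty compact boundary $\Sigma$. Let $\phi$ be a smooth
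positive function with $\Delta_g\phi\leq 0$ on $M$ and $\phi=1$ on $\Sigma$. If
(\ref{PosMC}) holds, then so do all the conclusions of Theorem \ref{Main}.
\end{theorem}

Here $\Delta_g={\rm div}\,\nabla^g$, and completeness is that of the metric
space. From the theory of elliptic boundary problems we use only the classical
regularity statement (R) of Section \ref{Spinors}. The estimate for singular
metrics \cite[Theorem 2.1]{Raulot22} is neither used nor reproved.

Several ingredients come from earlier work. The use of the
Schr\"odinger-Lichnerowicz formula with the MIT bag condition is the method of
\cite{HMZ2}, and we handle the boundary term as in \cite{Raulot22}. The cut-off
argument for square integrable harmonic spinors is classical \cite{GL}. Written
as $(1-t+t/\phi)^{4/(n-2)}\ov{g}$, the family (\ref{Family}) is a version of
the blow-up of a point singularity by a small multiple of a Green function,
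used in dimension three in \cite{LM} and \cite[Section 4]{MMT}. Similar
conformal factors appear in proofs of mass-capacity inequalities, see
\cite[Section 5]{Raulot22} and \cite{BiZhu}.

The closest recent result is Raulot's extension of the Hijazi-Montiel-Zhang
inequality to complete manifolds \cite[Theorem 4]{Raulot26}, proved by Fredholm
theory for an imaginary shift of the Dirac operator. Applied to the metrics
$g_t$, it would give (\ref{Bound}). Its statement would not give the equality
case, since on a noncompact $M$ that inequality is strict for every $t>0$. We
replace the Fredholm theory by a density argument of a few lines. In the
equality case we use a Poincar\'e inequality with boundary term, as is done in
\cite{Raulot26}, but our spinors form a Cauchy family and no subsequence has to
be extracted.


\section{An extrinsic estimate for the boundary Dirac operator for complete
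metrics}\label{Complete}


In this section, $(M^n,g)$ is a connected Riemannian spin manifold with
nonempty compact boundary $\Sigma$. We set $h_g:=-H_g$, so that $h_g=n-1$ when
$M$ is the Euclidean unit ball. Smooth means smooth up to $\Sigma$, and compact
supports may meet $\Sigma$.


\subsection{Standard facts on spinors}\label{Spinors}


Let $\mathbf{S}_g$ be the spinor bundle, $\nabla^g$ its connection, $D_g$ the
Dirac operator and $\la\,,\ra$ the real part of the Hermitian product. The
extrinsic Dirac operator acts on sections of $\mathbf{S}_{g|\Sigma}$ by
\begin{equation}\label{Extrinsic}
\D_\gamma\psi=\frac{h_g}{2}\psi
-\nu\cdot\sum_{i=1}^{n-1}e_i\cdot\nabla^g_{e_i}\psi,
\end{equation}
where $(e_i)$ is a local orthonormal frame of $T\Sigma$. It is formally
self-adjoint and anticommutes with Clifford multiplication by $\nu$. It is
isomorphic to the intrinsic Dirac operator $D_\gamma$ for odd $n$ and to
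$D_\gamma\oplus(-D_\gamma)$ for even $n$. Hence $\lambda_1(\D^j_\gamma)$ is its
least nonnegative eigenvalue on $\Sigma_j$. For smooth $\psi$ with compact
support, the integrated Schr\"odinger-Lichnerowicz formula reads
\begin{multline}\label{Reilly}
\int_M\Big(|\nabla^g\psi|^2+\frac{R_g}{4}|\psi|^2\Big)d\mu_g
+\frac12\int_\Sigma h_g|\psi|^2d\mu_\gamma\\
=\int_M|D_g\psi|^2d\mu_g+\int_\Sigma\la\D_\gamma\psi,\psi\ra\,d\mu_\gamma.
\end{multline}
We refer to \cite{HMZ1} for these facts.

Along $\Sigma$, the maps $P_\pm=\frac12({\rm Id}\pm\sqrt{-1}\,\nu\,\cdot)$ are
complementary orthogonal projections and $\D_\gamma P_\pm=P_\mp\D_\gamma$.
Therefore
\begin{equation}\label{Isotropic}
\la\D_\gamma\varphi,\varphi\ra=0\quad\text{if }P_+\varphi\equiv0
\text{ or }P_-\varphi\equiv0\text{ on }\Sigma.
\end{equation}
Let $P$ be either of these two projections, and let $W$ be the space of smooth,
compactly supported spinors $\varphi$ on $M$ with $P\varphi=0$ on $\Sigma$.
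Elliptic regularity for this boundary condition, known as the MIT bag
condition, takes the following form.

\begin{itemize}
\item[(R)] {\it If $g$ is complete and $\xi\in L^2(\mathbf{S}_g)$ is orthogonal
to $D_g(W)$, then $\xi$ is smooth, $D_g\xi=0$ on $M$ and $P\xi=\xi$ on
$\Sigma$.}
\end{itemize}

Indeed, the conditions $P_+\varphi=0$ and $P_-\varphi=0$ are elliptic
\cite[Example 7.26]{BB12}, and they are adjoint to each other by Green's
formula. Since $W$ is a core for the corresponding realization of $D_g$, the
spinor $\xi$ lies in the kernel of the adjoint realization, which consists of
smooth spinors \cite[Theorems 4.6, 4.9 and 4.10]{BB16}. No curvature assumption
is involved.

Finally, let $g'=u^{\frac4{n-2}}g$ with $u>0$ on $M$ and $u=1$ on $\Sigma$.
Then
\begin{equation}\label{ConfCurv}
R_{g'}=u^{-\frac{n+2}{n-2}}\Big(R_gu-4\,\frac{n-1}{n-2}\Delta_gu\Big),
\qquad
h_{g'}=h_g-2\,\frac{n-1}{n-2}\,\frac{\partial u}{\partial\nu}.
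\end{equation}
We identify $\mathbf{S}_{g'}$ with $\mathbf{S}_g$ by the usual fiberwise
isometry (see \cite[Section 4]{HijaziMontiel}). Clifford multiplication is then
multiplied by $u^{2/(n-2)}$, and
\begin{equation}\label{ConfNabla}
\nabla^{g'}_X\psi=\nabla^g_X\psi
-\frac{1}{(n-2)u}\big(X\cdot\nabla^gu\cdot\psi+X(u)\psi\big).
\end{equation}
The operators $P_\pm$ and $\D_\gamma$ are the same for $g$ and $g'$. For
$\D_\gamma$, note that the two terms of (\ref{Extrinsic}) change by the
opposite amounts $\mp\frac{n-1}{n-2}\frac{\partial u}{\partial\nu}\psi$.


\subsection{Complete metrics}


The following estimate replaces the solution of a boundary value problem.

\begin{proposition}\label{Test}
Suppose that $g$ is complete, $R_g\geq 0$ and $h_g>0$. Let $\Psi$ be a smooth
section of $\mathbf{S}_{g|\Sigma}$ which vanishes outside $\Sigma_j$ and
satisfies $\D_\gamma\Psi=\lambda\Psi$ with $\lambda\in\mathbb{R}$. For every
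$\varepsilon>0$, there is a smooth, compactly supported spinor $\psi$ on $M$
with $P\psi=P\Psi$ on $\Sigma$ and
\begin{equation}\label{TestIneq}
\int_M|\nabla^g\psi|^2d\mu_g+\frac12\int_\Sigma h_g|\psi|^2d\mu_\gamma
\leq\varepsilon
+\lambda\int_{\Sigma_j}\big(|\psi|^2-|\psi-\Psi|^2\big)d\mu_\gamma.
\end{equation}
\end{proposition}


\subsection{Proof of Proposition \ref{Test}}


We first show that $D_g(W)$ is dense in $L^2(\mathbf{S}_g)$. Let
$\xi\in L^2(\mathbf{S}_g)$ be orthogonal to it. By (R), $\xi$ is smooth,
$D_g\xi=0$ and $P\xi=\xi$ on $\Sigma$. As $g$ is complete, the distance $\rho$
to $\Sigma$ is a proper $1$-Lipschitz function. Smoothing
$\min\{1,\max\{0,2-\rho/(2k)\}\}$ therefore gives smooth, compactly supported
functions $\chi_k$ with $\chi_k=1$ on $\{\rho\leq k\}$ and
$|\nabla^g\chi_k|\leq 1/k$. Apply (\ref{Reilly}) to $\chi_k\xi$. The last
integral vanishes by (\ref{Isotropic}), and
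$D_g(\chi_k\xi)=\nabla^g\chi_k\cdot\xi$, so that
\[
\int_{\{\rho<k\}}|\nabla^g\xi|^2d\mu_g
+\frac12\int_\Sigma h_g|\xi|^2d\mu_\gamma
\leq\frac1{k^2}\int_M|\xi|^2d\mu_g.
\]
Letting $k\rightarrow\infty$, we see that $\xi$ is parallel and vanishes on
$\Sigma$. Since $M$ is connected, $\xi=0$, which proves the density.

Now take any smooth, compactly supported extension $\widetilde\Psi$ of $\Psi$.
By density, there is $\varphi\in W$ such that $\psi:=\widetilde\Psi+\varphi$
satisfies $\int_M|D_g\psi|^2d\mu_g\leq\varepsilon$. On $\Sigma$ we have
$P\psi=P\Psi$, and $\la\D_\gamma\varphi,\varphi\ra=0$ by (\ref{Isotropic}). The
self-adjointness of $\D_\gamma$ then gives
\[
\int_\Sigma\la\D_\gamma\psi,\psi\ra\,d\mu_\gamma
=\lambda\int_{\Sigma_j}\big(|\Psi|^2+2\la\Psi,\varphi\ra\big)d\mu_\gamma
=\lambda\int_{\Sigma_j}\big(|\psi|^2-|\varphi|^2\big)d\mu_\gamma,
\]
and (\ref{TestIneq}) follows from (\ref{Reilly}).
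\hfill$\square$


\section{Proof of Theorems \ref{Main} and \ref{General}}\label{Proof}


The boundary capacity potential is positive by the maximum principle, so
Theorem \ref{Main} is a special case of Theorem \ref{General}. We prove the
latter.

\vspace{0.2cm}

{\it The inequality.} Fix $j$ and put $\lambda:=\lambda_1(\D^j_\gamma)\geq 0$
and $b:=\frac12\min_{\Sigma_j}\ov{h}>0$. Let $\Psi$ be an eigenspinor of
$\D_\gamma$ on $\Sigma_j$ with eigenvalue $\lambda$, extended by zero to
$\Sigma$. Choose $P\in\{P_+,P_-\}$ with $P\Psi\not\equiv 0$, and scale $\Psi$
so that $\int_{\Sigma_j}|P\Psi|^2d\mu_\gamma=1$.

Consider the metrics $g_t$ of (\ref{Family}), and write
$\nabla^t:=\nabla^{g_t}$ and $h_t:=h_{g_t}$. Their spinor bundles are
identified as in Section \ref{Spinors}. The function $t+(1-t)\phi$ is
superharmonic, equal to $1$ on $\Sigma$ and bounded below by $t$. Hence $g_t$
is complete for $t>0$, and (\ref{ConfCurv}) gives
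\[
R_{g_t}\geq 0,\qquad h_0=\ov{h},\qquad h_t\geq\ov{h}-2ct,
\qquad\text{where }
c:=\frac{n-1}{n-2}\max_\Sigma\Big|\frac{\partial\phi}{\partial\nu}\Big|.
\]
Take $t>0$ so small that $h_t\geq\frac12\min_\Sigma\ov{h}>0$. Proposition
\ref{Test}, applied to $g_t$ with $\varepsilon=t$, provides a spinor $\psi_t$.
Since $P\psi_t=P\Psi$ on $\Sigma$, we have
$\int_{\Sigma_j}|\psi_t|^2d\mu_\gamma\geq 1$. Together with
$\frac12h_t\geq b-ct$ on $\Sigma_j$, this turns (\ref{TestIneq}) into
\begin{multline}\label{Key}
\int_M|\nabla^t\psi_t|^2_{g_t}d\mu_{g_t}
+\lambda\int_{\Sigma_j}|\psi_t-\Psi|^2d\mu_\gamma
+\frac12\int_{\Sigma\setminus\Sigma_j}h_t|\psi_t|^2d\mu_\gamma\\
\leq\big(\lambda-b+(c+1)t\big)\int_{\Sigma_j}|\psi_t|^2d\mu_\gamma.
\end{multline}
The left-hand side is nonnegative, so $\lambda\geq b-(c+1)t$. Letting
$t\rightarrow 0$ proves (\ref{Bound}).

\vspace{0.2cm}

{\it The equality case.} Suppose that $\lambda=b$, so that $\lambda>0$. The
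right-hand side of (\ref{Key}) is at most
$2(c+1)t\int_{\Sigma_j}(|\psi_t-\Psi|^2+|\Psi|^2)\,d\mu_\gamma$, and for small
$t$ its first part is absorbed by the left-hand side. As $\Psi=0$ outside
$\Sigma_j$, we obtain
\begin{equation}\label{Small}
\int_M|\nabla^t\psi_t|^2_{g_t}d\mu_{g_t}
+\int_\Sigma|\psi_t-\Psi|^2d\mu_\gamma=O(t).
\end{equation}

Let $K\subset M$ be a compact connected smooth domain containing a neighborhood
of $\Sigma$. On $K$ the metrics $g_t$, $0\leq t\leq 1$, are uniformly
equivalent, so we may compute all norms with $g$. The Poincar\'e inequality
$\|f\|_{L^2(K)}\leq C_K(\|df\|_{L^2(K)}+\|f\|_{L^2(\Sigma)})$ for $f=|\theta|$
and Kato's inequality for the metric connection $\nabla^t$ give
\begin{equation}\label{Poincare}
\|\theta\|_{L^2(K)}
\leq C_K\big(\|\nabla^t\theta\|_{L^2(K)}+\|\theta\|_{L^2(\Sigma)}\big)
\end{equation}
for every smooth spinor $\theta$ and every $t\in[0,1]$. By (\ref{Small}) and
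(\ref{Poincare}), $\psi_t$ stays bounded in $L^2(K)$ as $t\rightarrow0$. By
(\ref{ConfNabla}), $\nabla^t-\nabla^0$ has order zero and tends to zero
uniformly on $K$. Thus (\ref{Small}) yields
\[
\nabla^0\psi_t\rightarrow 0\ \text{ in }L^2(K),\qquad
\psi_t\rightarrow\Psi\ \text{ in }L^2(\Sigma).
\]
Applying (\ref{Poincare}) for $\nabla^0$ to $\theta=\psi_t-\psi_s$, we conclude
that $(\psi_t)$ is a Cauchy family in $W^{1,2}(K)$ as $t\rightarrow0$.

The domains $K$ exhaust $M$, so the limit is a spinor $\Phi$ on $M$ with
$\nabla^0\Phi=0$ and, by continuity of the trace, $\Phi_{|\Sigma}=\Psi$. It is
smooth, because in a local trivialization its first derivatives are linear
combinations of its components with smooth coefficients. So $\Phi$ is a nonzero
parallel spinor for $\ov{g}$, and its length is a positive constant. Since it
vanishes on $\Sigma\setminus\Sigma_j$, we must have $\Sigma=\Sigma_j$. Formula
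(\ref{Extrinsic}) for $\ov{g}$ gives
$\lambda\Psi=\D_\gamma\Psi=\frac12\ov{h}\,\Psi$, and therefore
$\ov{h}\equiv2\lambda$.

Conversely, suppose that $\ov{g}$ has a nonzero parallel spinor $\Phi$, that
$\Sigma$ is connected and that $\ov{h}$ is a positive constant. By
(\ref{Extrinsic}), $\Phi_{|\Sigma}$ is an eigenspinor of $\D_\gamma$ with
eigenvalue $\ov{h}/2=b$. Hence $\lambda\leq b$, and (\ref{Bound}) is an
equality.
\hfill$\square$


\appendix


\section{Asymptotically flat manifolds}\label{App}


We follow the convention of \cite{Raulot22}. An asymptotically flat manifold is
connected and has integrable scalar curvature. Outside a compact set it
consists of finitely many ends, each diffeomorphic to the complement of a ball
in $\mathbb{R}^n$. In these coordinates, with $r=|x|$, one requires
$\partial^\alpha(g_{ik}-\delta_{ik})=O(r^{-p-|\alpha|})$ for $|\alpha|\leq 2$
and some $p>(n-2)/2$. In Theorem \ref{Main}, the decay serves only to ensure
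that (\ref{Capacity}) has a solution.

The model for equality is the region $\{r\geq r_0\}$ of a Riemannian
Schwarzschild manifold. There $g=U^{4/(n-2)}\delta$ with
$U=1+\frac{m}{2}r^{2-n}>0$, and
\[
\phi=\frac{U(r_0)}{U}\Big(\frac{r_0}{r}\Big)^{n-2},\qquad
\ov{g}=U(r_0)^{\frac4{n-2}}\Big(\frac{r_0}{r}\Big)^4\delta.
\]
Inversion in the sphere $\{r=r_0\}$ identifies $(M,\ov{g})$ with a Euclidean
ball with its center removed. It has parallel spinors and a connected boundary
with positive constant mean curvature, so (\ref{Bound}) is sharp.


\begin{thebibliography}{MMT20}

\bibitem[BB12]{BB12}
C.~B\"ar and W.~Ballmann.
\newblock Boundary value problems for elliptic differential operators of first
order.
\newblock {\em Surv. Differ. Geom.}, 17:1--78, 2012.

\bibitem[BB16]{BB16}
C.~B\"ar and W.~Ballmann.
\newblock Guide to elliptic boundary value problems for {D}irac-type operators.
\newblock In {\em Arbeitstagung Bonn 2013}, volume 319 of {\em Progr. Math.},
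pages 43--80. Birkh\"auser, 2016. Numbering as in arXiv:1307.3021v2.

\bibitem[Bra01]{Bray}
H.~L. Bray.
\newblock Proof of the {R}iemannian {P}enrose inequality using the positive
mass theorem.
\newblock {\em J. Differential Geom.}, 59(2):177--267, 2001.

\bibitem[BZ25]{BiZhu}
Y.~Bi and J.~Zhu.
\newblock Mass-capacity inequality modeled on conformally flat manifolds.
\newblock arXiv:2511.13215, 2025.

\bibitem[GL83]{GL}
M.~Gromov and H.~B. Lawson.
\newblock Positive scalar curvature and the {D}irac operator on complete
{R}iemannian manifolds.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 58:83--196, 1983.

\bibitem[Her97]{Herzlich1}
M.~Herzlich.
\newblock A {P}enrose-like inequality for the mass of {R}iemannian
asymptotically flat manifolds.
\newblock {\em Comm. Math. Phys.}, 188(1):121--133, 1997.

\bibitem[Her02]{Herzlich2}
M.~Herzlich.
\newblock Minimal surfaces, the {D}irac operator and the {P}enrose inequality.
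\newblock {\em S\'emin. Th\'eor. Spectr. G\'eom.}, 20:9--16, 2002.

\bibitem[HM14]{HijaziMontiel}
O.~Hijazi and S.~Montiel.
\newblock A holographic principle for the existence of parallel spinor fields
and an inequality of {S}hi-{T}am type.
\newblock {\em Asian J. Math.}, 18(3):489--506, 2014.

\bibitem[HM20]{HirschMiao}
S.~Hirsch and P.~Miao.
\newblock A positive mass theorem for manifolds with boundary.
\newblock {\em Pacific J. Math.}, 306(1):185--201, 2020.

\bibitem[HMZ01]{HMZ1}
O.~Hijazi, S.~Montiel, and X.~Zhang.
\newblock Dirac operator on embedded hypersurfaces.
\newblock {\em Math. Res. Lett.}, 8(1-2):195--208, 2001.

\bibitem[HMZ02]{HMZ2}
O.~Hijazi, S.~Montiel, and X.~Zhang.
\newblock Conformal lower bounds for the {D}irac operator of embedded
hypersurfaces.
\newblock {\em Asian J. Math.}, 6(1):23--36, 2002.

\bibitem[LM19]{LM}
C.~Li and C.~Mantoulidis.
\newblock Positive scalar curvature with skeleton singularities.
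\newblock {\em Math. Ann.}, 374:99--131, 2019.

\bibitem[MMT20]{MMT}
C.~Mantoulidis, P.~Miao, and L.-F. Tam.
\newblock Capacity, quasi-local mass, and singular fill-ins.
\newblock {\em J. Reine Angew. Math.}, 768:55--92, 2020.

\bibitem[Rau22]{Raulot22}
S.~Raulot.
\newblock First boundary {D}irac eigenvalue and boundary capacity potential.
\newblock arXiv:2206.13286, 2022.

\bibitem[Rau26]{Raulot26}
S.~Raulot.
\newblock Dirac eigenvalues and spacetime mean curvature estimates for {DEC}
spin fill-ins.
\newblock arXiv:2609.08720, 2026.

\bibitem[Wit81]{Witten}
E.~Witten.
\newblock A new proof of the positive energy theorem.
\newblock {\em Comm. Math. Phys.}, 80(3):381--402, 1981.

\end{thebibliography}

\end{document}
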